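# A short proof of the classification of half-planar maps, for every value of the parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angel and Ray proved that the translation invariant, domain Markov laws on half-planar $p$-angulations with simple faces form a family indexed by a parameter $\alpha\in\mathcal I_p\subset[0,1)$. They showed that $\mathcal I_3=[0,1)$ and that $\mathcal I_p$ contains an interval $(\alpha_0(p),1)$, and they conjectured that $\mathcal I_p=[0,1)$ for all $p$. We give a short, self-contained proof of their theorem that treats all $p$ at once and uses no enumeration of maps. It also proves the conjecture.

## 1. Introduction

Fix $p\ge3$. A *half-planar map* is a locally finite, one-ended planar map whose outer face is bounded by a simple bi-infinite path and whose other faces are $p$-gons with $p$ distinct vertices. It is rooted at a boundary edge, and multiple edges are allowed. As in [2], we view it as a tiling of the closed upper half-plane. Its boundary edges are numbered by $\mathbb Z$ from left to right, the root having number $0$. Let $\mathcal H$ be the set of these maps, with the Borel $\sigma$-field of the local topology.

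A *disc* is a finite map with a simple boundary, rooted at a boundary edge, with one or more inner faces, all of them simple $p$-gons. From now on, "face" means inner face.

A probability measure $\mu$ on $\mathcal H$ is *translation invariant* if it is preserved by moving the root along the boundary. It is *domain Markov* if the following holds for every disc $D$ and every $k$ with $0<k<|\partial D|$. Consider the event that the map contains $D$, attached along the boundary edges $1,\dots,k$ and meeting the boundary nowhere else. If this event has positive probability, then conditionally on it, the map left after removing $D$ has law $\mu$.

Let $\alpha(\mu)$ be the probability that the face at the root edge has $p-2$ vertices off the boundary.

**Theorem.** *For every $p\ge 3$, the map $\mu\mapsto\alpha(\mu)$ is a bijection from the set of translation invariant, domain Markov probability measures on $\mathcal H$ onto $[0,1)$.*

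### Previous results

The main theorem of Angel and Ray [2, Theorem 1.2] states that this map is injective, with image $\mathcal I_p\subset[0,1)$, that $\mathcal I_3=[0,1)$, and that $\mathcal I_p\supset(\alpha_0(p),1)$ for some $\alpha_0(p)<1$ when $p>3$. They also outline a construction for $p=4$ and $\alpha\le 3/8$. They conjecture that $\mathcal I_p=[0,1)$ for all $p$, and note that their approach to this would need enumeration results that were not available.

Their method was adapted to triangulations of the plane by Curien [7], and to half-planar triangulations with loops, under a stronger Markov property, by Lions [8, Proposition 2.6]. Related models whose faces need not be simple are studied in [3, 4, 6]. I know of no other proof of the Angel–Ray theorem, and of no earlier proof of the conjecture.

### What is new

We keep the outline of [2]. The measure is given by a product formula with two parameters, the total weight $R$ of one peeling step must equal $1$, and a solution of $R=1$ yields a measure by independent peeling steps. Section 3 is a compressed form of the uniqueness argument of [2]. Peeling is due to Watabiki [10] and Angel [1], and the decomposition of a disc at its root face to Tutte [9].

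Two arguments are new.

1. **Solving $R=1$.** In [2] this uses the exact enumeration of triangulations when $p=3$, and separate growth estimates, valid for $\alpha$ near $1$, when $p>3$. We replace both by one injection (Lemma 4), which works for all $p$ and all $\alpha$.
2. **Identifying the law of the constructed map.** In [2] and [7] this is done by showing that the law of the hull of a metric ball does not depend on the order of exploration. We use a short induction giving an upper bound, which is then forced to be an equality (Proposition 6).

No result from the literature on maps is used. The proof occupies Sections 2–5. Section 6, which is not needed for the theorem, recovers the explicit parameters for triangulations.

## 2. Patches and steps

### Patches

Let $P$ be a finite set of faces of $M\in\mathcal H$ such that the remaining faces again tile a topological closed half-plane, denoted $M-P$. The line $\partial M$ together with the faces of $P$, taken up to isomorphism, is called a *patch*. Its *bottom* is $\partial M$ and its *top* is $\partial(M-P)$. We number the top edges so that the two numberings agree far to the left; this roots $M-P$. There are countably many patches.

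Any $N\in\mathcal H$ can be glued on top of $P$, giving a map $PN\in\mathcal H$. In the same way, gluing a patch $Q$ on top of $P$ gives a patch $PQ$. This product is associative. Write
$$[P]=\{PN:N\in\mathcal H\}$$
for the event that the map contains $P$, and write $P\le Q$ if $Q=PP'$ for some patch $P'$. For two patches in the same map, $P\le Q$ just means that every face of $P$ belongs to $Q$.

A patch *covers* a bottom edge if it contains the face at that edge. A nonempty patch covers some edge, since otherwise its top would equal its bottom.

A vertex of a patch is *new* if it is not on the bottom, and *buried* if it is not on the top. For $\beta,\gamma\ge0$ put
$$w(P)=\beta^{\#\text{buried vertices}}\ \gamma^{\#\text{new vertices}}\qquad(0^0=1).$$
Both counts add under gluing, so
$$w(PQ)=w(P)\,w(Q).\tag{1}$$

A *block* is a patch obtained by gluing one disc to the line along a proper boundary arc with at least one edge. The events in the domain Markov property are the events $[B]$ for blocks $B$ attached along the edges $1,\dots,k$.

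### Steps

Let $X$ be a disc or a half-planar map, and let $f$ be the closed face at a boundary edge $e$. The closures of the components of $X\setminus f$ are the *holes* of $f$. Since $\partial f$ and $\partial X$ are simple, the Jordan curve theorem shows that each hole is bounded by an arc of $\partial f$ and an arc of $\partial X$, which meet only at their two endpoints. There are at most $p-1$ holes. If $X$ is a disc, they are all discs. If $X$ is half-planar, one hole is half-planar (its arc of $\partial X$ passes through infinity) and the others are discs.

A *step* is a disc with a marked path of one or more edges, its *roof*, which lies both on the boundary and on the root face and does not use the root edge. For a step $S$ and $e\in\mathbb Z$, let $S_e$ be the block obtained by gluing $S$ to the line along the boundary arc complementary to the roof, with the root on edge $e$. Its weight does not depend on $e$ and is written $w(S)$.

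**Lemma 1.** *Let $e\in\mathbb Z$.*

*(a) The events $[S_e]$, as $S$ ranges over all steps, partition $\mathcal H$.*

*(b) A patch covering $e$ equals $S_eP'$ for a unique step $S$ and a unique patch $P'$.*

*(c) Every patch is a product of one-face blocks.*

*Proof.* (a) Let $f$ be the face of $M$ at $e$. Together with its finite holes, it forms a step whose roof is the arc shared with the infinite hole. Conversely, if $M$ contains $S_e$, then $M-S_e$ is bounded by an arc of $\partial f$ and two rays of $\partial M$. So it is the infinite hole, and this determines $S$.

(b) If $M$ contains a patch $P$ covering $e$, then the interior of $M-P$ is connected, unbounded and disjoint from $f$. It therefore lies in the infinite hole, so $P$ contains the step found in (a). Uniqueness follows from (a).

(c) We use induction on the number of faces. By (b), it suffices to factor a patch $S_e$ with at least two faces into two nonempty patches. Its root face has a finite hole. This hole is a block $B$ strictly contained in $S_e$, so $S_e=BP'$ is such a factorization. ∎

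Every one-face block has the form $S_e$. Thus (a) and (c) also show that a map contains a given patch in at most one way.

### Peeling

A *rule* assigns an integer to each finite sequence of steps. Given a rule and steps $S^1,S^2,\dots$, define
$$P_0=\varnothing,\qquad P_n=P_{n-1}S^n_{e_n},\tag{2}$$
where $e_n$ is the integer assigned to $(S^1,\dots,S^{n-1})$.

The *standard rule* is the following. Label the vertices of the initial line by the even positive integers. Label new vertices by successive odd positive integers as they appear, in any fixed manner. Always choose the top edge immediately to the right of the top vertex with the least label. This rule has the following property.

> $(*)$ If some vertex is never buried, then from some time on every step is made at the edge immediately to the right of one fixed vertex.

Indeed, take the never-buried vertex with the least label, and wait until it has appeared and the finitely many vertices with smaller labels are buried.

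**Lemma 2.** *Every vertex of a map $M\in\mathcal H$ is buried by some patch of $M$. A probability measure $\mu$ on $\mathcal H$ is determined by the numbers $\mu[P]$.*

*Proof.* Use the standard rule. By Lemma 1(a), $M$ determines a unique sequence of steps such that $M\in[P_n]$ for all $n$. Each step removes the face at the chosen edge, and degrees are finite. So by $(*)$ every vertex that appears is eventually buried, and the $P_n$ exhaust the connected map $M$.

For each $n$, the possible events $[P_n]$ form a countable partition of $\mathcal H$. These partitions become finer as $n$ grows, and by exhaustion they generate the $\sigma$-field. ∎

## 3. The product formula

Define
$$R(\beta,\gamma)=\sum_{\text{steps }S}w(S)\in[0,\infty].$$
This is a power series with nonnegative coefficients. The only step that buries no vertex is a single face glued along one edge. A single face glued along $p-1$ edges has weight $\beta^{p-2}$. Hence
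$$R(0,\gamma)=\gamma^{p-2},\qquad R(\beta,\gamma)\ge\gamma^{p-2}+\beta^{p-2},\tag{3}$$
and $R$ is strictly increasing in $\beta$ as long as it is finite.

**Proposition 3.** *Let $\mu$ be translation invariant and domain Markov. Then there are $\beta>0$ and $\gamma\ge0$ such that $\mu[P]=w(P)$ for every patch $P$. Moreover, $\gamma^{p-2}=\alpha(\mu)$ and $R(\beta,\gamma)=1$.*

*Proof.* The two hypotheses give $\mu[BQ]=\mu[B]\,\mu[Q]$ for every block $B$, in any position, and every patch $Q$. For $0\le i\le p-2$, let $x_i$ be the probability of a one-face block with $i$ new vertices. Such a block is unique up to translation, and it buries $p-2-i$ vertices. For any factorization of $P$ as in Lemma 1(c), $\mu[P]$ is the product of the corresponding $x_i$.

Let $1\le i,j\le p-2$. Consider the block made of two faces sharing a single edge, which joins a bottom vertex $u$ to a new vertex. The left face has $i$ new vertices and meets the bottom in a segment ending at $u$. The right face has $j$ new vertices and meets the bottom in a segment starting at $u$. Removing the two faces in either order gives
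$$x_i\,x_{j-1}=x_j\,x_{i-1}.\tag{4}$$

Suppose that $x_0=0$. Taking $j=i+1$ in (4) gives, by induction, $x_i=0$ for all $i\le p-3$. Then each of the countably many patches that bury a vertex has probability zero, contradicting Lemma 2.

So $x_0>0$, and taking $j=1$ gives $x_i=x_0(x_1/x_0)^i$. With $\beta=x_0^{1/(p-2)}$ and $\gamma=\beta x_1/x_0$, this reads $x_i=\beta^{p-2-i}\gamma^i$. Thus $\mu[P]=w(P)$ for one-face blocks, and by (1) for all patches. Finally, $\alpha(\mu)=x_{p-2}=\gamma^{p-2}$, and $R(\beta,\gamma)=1$ by Lemma 1(a). ∎

## 4. The equation $R=1$ always has a solution

By the holes of a disc we mean the holes of its root face $f$. Root each hole at the first edge it shares with $f$, going counterclockwise around $f$ from the root. Define the *height* of a disc recursively: a single face has height $1$, and any other disc has height one more than the greatest height of its holes. Since a disc has at most $p-1$ holes, there are finitely many discs of each height.

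The height of a step is the height of its underlying disc. Let $r_k$ be the total weight of the steps of height $k$, and let $R_k=r_1+\dots+r_k$. These are polynomials in $\beta$ and $\gamma$.

The next lemma is an analogue of the familiar fact that a Galton–Watson tree with mean offspring $m$ reaches generation $k$ with probability at most $m^k$. The idea is that removing one hole from a disc leaves a step.

**Lemma 4.** *If $0<\beta\le1$ and $0\le\gamma\le1$, then $r_k\le p^2\,(R_k)^{k-1}$ for all $k\ge1$.*

*Proof.* Give a disc $D$ with $V$ vertices, of which $I$ are inner, the weight
$$v(D)=\beta^{V-2}\gamma^{I}.$$
Let $d_k$ be the total weight of the discs of height $k$, so that $d_1=\beta^{p-2}$.

Let $D$ have height $k\ge2$, and let $K$ be its first hole of height $k-1$. Remove $K$, and mark as roof the arc that $K$ shared with the root face. The result is a step $S$. Its holes are the other holes of $D$, so its height is at most $k$.

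The map $D\mapsto(S,K)$ is injective, because $D$ is recovered by gluing $K$ along the roof of $S$, with the root of $K$ on the first roof edge. The vertices of $D$ outside $K$ are exactly the buried vertices of $S$. The inner vertices of $D$ that are not inner in $K$ are exactly the new vertices of $S$. Hence $v(D)=w(S)\,v(K)$. Summing over $D$ gives $d_k\le R_k\,d_{k-1}$, and so
$$d_k\le\beta^{p-2}(R_k)^{k-1}.$$

A disc $D$ has at most $p^2$ possible roofs. If the roof has $j$ vertices other than its endpoints, then $j\le p-2$, and the resulting step has weight
$$(\gamma/\beta)^j\,v(D)\le\beta^{-(p-2)}v(D).$$
Therefore $r_k\le p^2\beta^{-(p-2)}d_k\le p^2(R_k)^{k-1}$. ∎

**Proposition 5.** *For every $\gamma\in[0,1)$ there is $\beta>0$ with $R(\beta,\gamma)=1$.*

*Proof.* Fix $\gamma$ and omit it from the notation. Let $\gamma^{p-2}<\rho<1$. The two steps used in (3) have height $1$, so $R_n(0)<\rho<R_n(1)$ for every $n\ge1$. Choose $\beta_n\in(0,1)$ with $R_n(\beta_n)=\rho$. By Lemma 4,
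$$r_k(\beta_n)\le p^2\rho^{k-1}\qquad(k\le n).$$
Let $b_\rho\in[0,1]$ be a subsequential limit of $(\beta_n)$. Dominated convergence in the identity $\sum_{k\le n}r_k(\beta_n)=\rho$ gives $R(b_\rho)=\rho$.

As $\rho\uparrow1$, the numbers $b_\rho$ increase to some $\beta\le1$, and monotone convergence gives $R(\beta)=1$. Since $R(0)<1$, we have $\beta>0$. ∎

## 5. Construction of the measure

**Proposition 6.** *Suppose that $\beta>0$ and $R(\beta,\gamma)=1$. Then there is a probability measure $\mu$ on $\mathcal H$ with $\mu[Q]=w(Q)$ for every patch $Q$. It is translation invariant and domain Markov.*

*Proof.* Since $R=1$, the weight $w$ is a probability distribution on steps. Let $S^1,S^2,\dots$ be independent with this distribution.

*The map.* Define $P_n$ by (2) with the standard rule. There is a step of weight $\beta^{p-2}>0$ that buries the left endpoint of its root edge. Almost surely it occurs infinitely often, so by $(*)$ every vertex is eventually buried.

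It follows that $M=\bigcup_nP_n$ is locally finite and that all its faces are simple $p$-gons. It is one-ended: any finite set of vertices is buried by some $P_n$, and the vertices not buried by $P_n$ form a connected, cofinite set. So $M\in\mathcal H$. The same reasoning applies to the part of $M$ above $P_n$, so $M\in[P_n]$ for all $n$. Let $\mu$ be the law of $M$.

*An upper bound.* We claim that for every rule, every $n$ and every patch $Q$,
$$\mathbb P(Q\le P_n)\le w(Q).\tag{5}$$
This is clear for $n=0$. Assume it for $n-1$, and let $e$ be the first edge chosen by the rule.

Suppose first that $Q$ covers $e$, and write $Q=S_eQ'$ by Lemma 1(b). Then $Q\le P_n$ requires both $S^1=S$ and $Q'\le P'$, where $P'$ is the patch built by the next $n-1$ steps. Given $S^1=S$, those steps are independent with law $w$ and are placed according to a rule. By induction, the probability is at most $w(S)w(Q')=w(Q)$.

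Suppose now that $Q$ does not cover $e$. Then this edge lies on the top of $Q$, where it has some number $e'$. Since $P_n$ covers $e$, Lemma 1(b) shows that $Q\le P_n$ implies $QS_{e'}\le P_n$ for some step $S$. Each $QS_{e'}$ covers $e$, so the first case gives
$$\mathbb P(Q\le P_n)\le\sum_Sw(Q)\,w(S)=w(Q).$$
This proves (5). For the standard rule, $M\in[Q]$ implies $Q\le P_n$ for all large $n$. Hence $\mu[Q]\le w(Q)$ for every $Q$.

*Equality.* We have $\mu[\varnothing]=1=w(\varnothing)$. If $\mu[Q]=w(Q)$, then for any $e$, Lemma 1(a) gives
$$w(Q)=\sum_S\mu[QS_e]\le\sum_Sw(QS_e)=w(Q).$$
The inequality holds term by term, so $\mu[QS_e]=w(QS_e)$ for every $S$. By Lemma 1(c), equality holds for all patches.

*The two properties.* Translating a patch does not change its weight, so $\mu$ is translation invariant by Lemma 2. Let $B$ be a block with $\mu[B]>0$. Conditionally on $[B]$, the map $M-B$ contains $Q$ with probability $w(BQ)/w(B)=w(Q)$. By Lemma 2, its conditional law is $\mu$. ∎

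**Proof of the Theorem.** Let $\mu$ be translation invariant and domain Markov, and take $\beta,\gamma$ from Proposition 3. By (3), $\alpha(\mu)\le1-\beta^{p-2}<1$. The number $\alpha(\mu)$ determines $\gamma$. The equation $R(\beta,\gamma)=1$ then determines $\beta$, by strict monotonicity, and Lemma 2 shows that these determine $\mu$.

Conversely, given $\alpha\in[0,1)$, apply Propositions 5 and 6 with $\gamma=\alpha^{1/(p-2)}$. They give a translation invariant, domain Markov measure $\mu$ with $\alpha(\mu)=\gamma^{p-2}=\alpha$. ∎

## 6. Complement: the value of $\beta$ for triangulations

For $p=3$, where $\gamma=\alpha$, Angel and Ray deduce from the enumeration of triangulations that
$$\beta=\frac{(2-\alpha)^2}{16}\quad(\alpha\le 2/3),\qquad\beta=\frac{\alpha(1-\alpha)}2\quad(\alpha\ge 2/3).$$
Once a solution of $R=1$ is known to exist, these values follow from a form of the quadratic method [5].

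Let $W=1+\sum_Dv(D)$, where the term $1$ accounts for an absent hole. Let $Z$ be $1$ plus the total weight of the discs of perimeter $2$. It depends only on $q=\beta\gamma$. Decomposing steps and discs at the root triangle gives, whenever $R$ is finite,
$$R=\gamma+2\beta W,\qquad W=1+\beta W^2+\gamma\,(W-Z(q)).$$
Therefore
$$(1-R)^2=(1-\gamma)^2-4\beta+4qZ(q).\tag{6}$$

Now let $R(\beta,\alpha)=1$. If $\alpha=0$, then (6) gives $\beta=1/4$. Otherwise fix $q=\alpha\beta$, and put $g(z)=R(q/z,z)$ for $z\ge\alpha$. At these parameters, a disc with perimeter $m$ and $I$ inner vertices has weight $q^I(q/z)^{m-2}$, which is nonincreasing and convex in $z$. So $g$ is finite, continuous and convex, with $g(\alpha)=1$ and $g(z)\to\infty$ as $z\to\infty$.

By (6), $z(1-g(z))^2$ agrees on $[\alpha,\infty)$ with a monic cubic whose roots have sum $2$ and product $4\alpha\beta$. This cubic vanishes at $\alpha$ and is nonnegative on $[\alpha,\infty)$. There are two cases.

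- If the right derivative of $g$ at $\alpha$ is finite, then $\alpha$ is a multiple root. The remaining root $2-2\alpha$ is at most $\alpha$, by nonnegativity. So $\alpha\ge2/3$ and $4\alpha\beta=\alpha^2(2-2\alpha)$.
- If that derivative is $-\infty$, then $g$ returns to $1$ at some $z>\alpha$, which is a double root by nonnegativity. So $z=1-\alpha/2$, whence $\alpha<2/3$ and $4\alpha\beta=\alpha(1-\alpha/2)^2$.

These are the stated values.
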